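\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\har}{\mathrm{har}}
\newcommand{\dt}{\mathrm{det}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
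\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\xm}{x^{\max}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Slopes of Drinfeld cuspforms]{A formula for the slopes of Drinfeld cuspforms of level $\Gamma_1(\frn\wp^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be any prime power, $\wp$ any prime of $\bF_q[t]$ and $\frn$ any level prime to $\wp$. For each residual Hecke eigensystem satisfying a regularity condition of Buzzard type, we determine the $\wp$-adic slopes of Drinfeld cuspforms of level $\Gamma_1(\frn\wp^n)$ in all weights, by an explicit recursion on the digits of the weight. Regularity is a finite condition in weight two, and it always holds if $\deg(\frn\wp)\leq 2$. Without it, the recursion gives a lower bound for the Newton polygon.
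\end{abstract}

\maketitle

\section{Introduction}

Fix a power $q$ of a prime number $p$, and write $A=\bF_q[t]$ and $K=\bF_q(t)$. Let $\wp\in A$ be monic and irreducible, with residue field $\kappa$ of cardinality $q_\wp=p^f$, and let $\frn\in A$ be monic and prime to $\wp$. For $k\geq 2$ and $n\geq 0$, consider the space $S_k(\Gamma_1(\frn\wp^n))$ of Drinfeld cuspforms of weight $k$ for the group of matrices in $\SL_2(A)$ congruent to $\smat{1}{*}{0}{1}$ modulo $\frn\wp^n$. It carries the Hecke operators $T_Q$ attached to the double cosets of $\diag(1,Q)$, which we normalize as in \cite{Ha_Triv}. When $n\geq 1$ we write $U_\wp$ for $T_\wp$.

Hecke eigenvalues are algebraic over $K$, and we view them in a fixed algebraic closure of the completion $K_\wp$. The valuations of the eigenvalues of $T_\wp$ or $U_\wp$, normalized so that $\wp$ has valuation one, are called slopes.

The forms of slope zero and level $\Gamma_1(t^n)$ were described by Hattori \cite{Ha_Triv}. The subject of this paper is the determination of all slopes. For elliptic modular forms, this is the content of the conjectures of Buzzard \cite{Buz} and Bergdall--Pollack \cite{BP}, which assume a regularity condition in low weights. Under a genericity hypothesis, the latter conjecture was proved by Liu--Truong--Xiao--Zhao \cite{LTXZ}; see \cite{Wang} for non-generic cases.

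For Drinfeld cuspforms, families of finite slope and a local constancy theorem are available in general level \cite{Ha_Fam}. Finer results have been confined to $\frn=1$ and $\deg(\wp)=1$, where Bandini--Valentino \cite{BV} computed a matrix of $U_t$. In that case Hattori proved that finite slopes are half-integers at most $k-2$ \cite{Ha_Half}, and that they vary periodically with $k$ \cite{Ha_Per}. De Vries studied the smallest slope \cite{dV} and, as reported in \cite{Ha_Per}, conjectured a description of all slopes for $q=2$.

We give a formula for arbitrary $q$, $\wp$ and $\frn$. It uses the following recursion. A \emph{label} is a triple $(x,w,d)$ with
\[
x\in\{0,\ldots,p-1\}^{\bZ/f\bZ},\quad w\in \bZ^{\bZ/f\bZ},\quad d\in\bZ/(q_\wp-1)\bZ.
\]
Put $\Sigma w=\sum_i w_i$ and $\xm=(p-1,\ldots,p-1)$.

\begin{dfn}\label{DfnPhi}
For $i\in\bZ/f\bZ$, $0\leq r\leq p-1$ and $h\in\bZ$, we define an endomorphism $\Phi_{i,r,h}$ of the free abelian group on the labels. It sends $(x,w,d)$ to the sum, over the integers $j\in[0,r]$, of the terms below. In each of them $d$ is replaced by $d+jp^i$.
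\begin{enumerate}
\item[(A)] If $x_i+r-p<j<x_i$, put $y=x_i+r-2j$ and replace $(x_i,w_i)$ by $(y,\,w_i+(r-2j)h)$.
\item[(B)] If $x_i\leq j\leq (x_i+r)/2$, put $y=x_i+r-2j$ and replace $(x_i,w_i)$ by $(y,yh)$. This term is counted twice if $x_i>0$.
\item[(C)] If $j\leq (x_i+r-p)/2$, put $y=x_i+r-p-2j$ and $h'=w_i+(p-x_i)h$. Replace $(x_i,w_i)$ by $(y,yh)$, and then apply $\Phi_{i+1,1,h'}$.
\end{enumerate}
\end{dfn}

The recursion stops, since (C) lowers $r+\sum_i x_i$. For an integer $m\geq 0$ with base $p$ expansion $\sum_\nu m_\nu p^\nu$, put
\[
\Phi_m=\cdots\circ\Phi_{2,m_2,p^2}\circ\Phi_{1,m_1,p}\circ\Phi_{0,m_0,1}.
\]
Define finite sets $\cE(\mu)$ by $\cE(-1)=\emptyset$, $\cE(0)=\{0\}$ and
\begin{equation}\label{EqnE}
\cE(p\mu+r)=p\cE(\mu)\cup\bigl(r+1+p\cE(\mu-1)\bigr)\qquad(0\leq r\leq p-1),
\end{equation}
where the second set is omitted if $r=p-1$. With $\tau(x,w,d)=(x,w,d+1)$, we put
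\[
\Psi_\mu=\sum_{l\in\cE(\mu)}\tau^l\Phi_{\mu-2l}.
\]

The input of the recursion comes from weight two. Decompose $S_k(\Gamma_1(\frn\wp^n))$ into the subspaces $S_k(\Gamma_1(\frn\wp^n))_\lambda$ on which the eigenvalues of the $T_Q$ with $Q\nmid\frn\wp$ reduce to a given system $\lambda$. In \S\ref{SubsecPi} we attach to $\lambda$ a smooth mod $p$ representation $\pi_\lambda$ of $\GL_2(K_\wp)$. The multiplicities of its Serre weights give an integral combination of labels $[\pi_\lambda]$. We call $\lambda$ \emph{regular} if, for every eigenvector $v\in\pi_\lambda$ of the Iwahori subgroup, the representations of $\GL_2(\kappa)$ generated by $v$ and by $\smat{0}{1}{\wp}{0}v$ share a Jordan--H\"older factor.

\begin{thm}[\S\ref{SubsecMain}]\label{ThmMain}
Let $k\geq 2$, and assign to a label $(x,w,d)$ the number
\[
\frac{k-2-\Sigma w}{2}.
\]
If $\lambda$ is regular, then the following hold, with multiplicities.
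\begin{enumerate}
\item For $n\geq 1$, the finite slopes of $U_\wp$ on $S_k(\Gamma_1(\frn\wp^n))_\lambda$ are the numbers assigned to the labels with $d=0$ in $q_\wp^{n-1}\Psi_{k-2}[\pi_\lambda]$.
\item The slopes of $T_\wp$ on $S_k(\Gamma_1(\frn))_\lambda$ are the numbers assigned to the labels with $d=0$ and $x=\xm$ in $\Psi_{k-2}[\pi_\lambda]$.
\end{enumerate}
For arbitrary $\lambda$, the Newton polygon of $\det(1-ZU_\wp)$ lies on or above the polygon with the slopes listed in $(1)$.
\end{thm}

No genericity assumption is made, and $p=2$ is allowed. The next result shows that the hypothesis holds in many cases, and that for $q_\wp=p$ it is the exact counterpart of Buzzard's.

\begin{thm}[\S\ref{SubsecRegLevel}]\label{ThmReg}
\begin{enumerate}
\item If $\pi_\lambda$ has a single Serre weight, with any multiplicity, then $\lambda$ is regular.
\item If $\deg(\frn\wp)\leq 2$, then every $\lambda$ is regular.
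\item Suppose $q_\wp=p$. Then every $\lambda$ is regular if and only if all slopes of $T_\wp$ on $S_k(\Gamma_1(\frn))$ are zero for $2\leq k\leq p+1$.
\end{enumerate}
\end{thm}

Thus for every $q$ we obtain unconditionally all slopes of level $\SL_2(A)$ and $\Gamma_1(\wp^n)$ at the primes of degree one and two. For $\Gamma_1(t)$ one starts from $(x,w)=(0,0)$ and ignores $d$. For example, if $q=2$ then
\[
\Psi_7(0,0)=(1,7)+2(1,4)+2(0,0).
\]
The finite slopes in weight nine are therefore $0,\frac32,\frac32,\frac72,\frac72$, and the first three come from level one.

\begin{cor}[\S\ref{SubsecCor}]\label{CorMain}
Fix a regular $\lambda$ and $n\geq 1$, and consider $U_\wp$ on $S_k(\Gamma_1(\frn\wp^n))_\lambda$.
\begin{enumerate}
\item Every finite slope lies in $\frac12\bZ\cap[0,k-2]$.
\item If $k\equiv k'\bmod p^e$, then every $\alpha<\min\{p^e/2,\,k-1,\,k'-1\}$ has the same multiplicity as a slope in the weights $k$ and $k'$.
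\item For every $\epsilon>0$ there is $C$ such that, in each weight $k$, all but at most $\epsilon k$ of the finite slopes belong to a set of at most $C$ numbers.
\end{enumerate}
\end{cor}

Assertion (2) is a Gouv\^ea--Mazur theorem with the linear bound $p^e>2\alpha$. Even for $\Gamma_1(t)$, the bound of \cite[Corollary 3.17]{Ha_Fam} is quadratic in $\alpha$. Assertion (3) is in contrast with the equidistribution of slopes conjectured by Gouv\^ea \cite{Gou} for elliptic modular forms.

The proof builds on three earlier ideas. As in \cite{LTXZ}, we prove a purely local statement about representations which are injective over the maximal compact subgroup. As in \cite{BGP}, we replace the weight by its Jordan--H\"older factors. Finally, Hattori \cite{Ha_Half} expressed the slopes of level $\Gamma_1(t)$ by the pivots of the Bandini--Valentino matrix, using a symmetry of the pivots and a rescaling by $t^{1/2}$. Lemma \ref{LemSym} and the choice of lattice in Theorem \ref{ThmLocal} extend that argument.

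There are two new steps. First, in equal characteristic $\GL_2(\kappa)$ is a subgroup of $\GL_2(K_\wp)$. This allows us to define pivots in any level, without a matrix for $U_\wp$, and regularity makes the relevant minors units. Second, we locate the pivots. For this we decompose tensor products of tilting modules, one digit of the weight at a time, and follow the leading terms of their highest weight vectors.

In \S\ref{SecFinite} we define and compute the pivots. In \S\ref{SecLocal} we prove the local form of Theorem \ref{ThmMain}. In \S\ref{SecGlobal} we pass to Drinfeld cuspforms and prove the results above.

\section{Projective representations of $\GL_2(\kappa)$}\label{SecFinite}

Representations in this section are finite-dimensional over a finite extension $\bF$ of $\kappa$. Put $H=\GL_2(\kappa)$. Let $B$ be its upper triangular subgroup and $N\subseteq B$ the unipotent subgroup, and put
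\[
\omega=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \theta=\sum_{u\in N}u\omega\in\bF[H].
\]
For a character $\chi$ of $B$, let $\chi^\omega$ be the character obtained by exchanging the diagonal entries. A superscript $\chi$ denotes the $\chi$-eigenspace. The operator $\theta$ maps $\chi^\omega$-eigenvectors into the $\chi$-eigenspace.

Let $E$ be the standard representation of the algebraic group $\GL_2$, with basis $X,Y$, where $X$ is fixed by $N$. We write $\Sym^r$ for $\Sym^rE$, and denote the $\nu$-th Frobenius twist by $(\nu)$. Put $L(m)=\bigotimes_\nu(\Sym^{m_\nu})^{(\nu)}$. For $0\leq r\leq p-1$, comparing characters gives
\[
\Sym^{p\mu+r}=\Sym^r\otimes(\Sym^\mu)^{(1)}+\dt^{r+1}\otimes\Sym^{p-2-r}\otimes(\Sym^{\mu-1})^{(1)}
\]
in the Grothendieck group, where $\Sym^{-1}=0$. Hence the Jordan--H\"older factors of $\Sym^\mu$ are
\begin{equation}\label{EqnJH}
L(\mu-2l)\otimes\dt^l,\qquad l\in\cE(\mu);
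\end{equation}
compare \cite[Proposition 3.4]{Ha_Half}.

\subsection{Pivots}\label{SubsecPivot}

Let $V=L(m)\otimes\dt^l$ with $l\geq 0$, and put $\mu=m+2l$. Let $V_j$ be the subspace of weight $(\mu-j,j)$. It has dimension at most one, and $\omega V_j=V_{\mu-j}$.

Let $D$ be a projective $H$-module. We filter $\cX=D\otimes V$ by the $B$-stable subspaces $\cX_b=\bigoplus_{j\leq b}D\otimes V_j$. For $0\neq z\in\cX$, the \emph{index} $\ind(z)$ is the least $b$ with $z\in\cX_b$, and the \emph{leading term} of $z$ is its component in $D\otimes V_b$. Put $\gr_j^\chi=(\cX_j/\cX_{j-1})^\chi\subseteq D^N\otimes V_j$. Since $D$ is free over $\bF[N]$, the map $\cX_j^\chi\to\gr_j^\chi$ is surjective. A basis of $\cX^\chi$ is called \emph{adapted} if its leading terms form a basis of $\gr^\chi=\bigoplus_j\gr_j^\chi$.

By Gaussian elimination, there are adapted bases $(\xi_s)$ of $\cX^{\chi^\omega}$ and $(\eta_s)$ of $\cX^\chi$, and an integer $s_0$, such that
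\begin{equation}\label{EqnBases}
\theta\xi_s=\eta_s\quad(s\leq s_0),\qquad \theta\xi_s=0\quad(s>s_0).
\end{equation}
We call the pairs $(b_s,a_s)=(\ind(\xi_s),\ind(\eta_s))$ with $s\leq s_0$ the \emph{$\chi$-pivots} of $(D,V)$. The rank of $\theta:\cX_b^{\chi^\omega}\to\cX/\cX_{a-1}$ is
\[
\rho(b,a)=\sharp\{s\leq s_0\mid b_s\leq b,\ a_s\geq a\}.
\]
Thus the multiset of $\chi$-pivots does not depend on the bases, and it is additive in $D$.

\begin{lem}\label{LemSym}
The multiset of $\chi$-pivots is stable under $(b,a)\mapsto(\mu-a,\mu-b)$.
\end{lem}
\begin{proof}
Call a perfect bilinear form contravariant if $\langle gz,z'\rangle=\langle z,{}^t\!gz'\rangle$ for all $g\in H$. For $r<p$, the module $\Sym^r$ has such a form for which the monomials are orthogonal. Hence $V$ has one for which the $V_j$ are orthogonal, and every simple $H$-module has one. Duality then carries the projective cover of a simple module to its injective hull, which is the same module. So $D$ has a contravariant form as well. We give $\cX$ the product form.

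Let $z\in\cX^N$. As $\cX/\cX_{a-1}$ is free over $\bF[N]$, we have $\theta z\in\cX_{a-1}$ if and only if $\omega z$ vanishes in the coinvariants $(\cX/\cX_{a-1})_N$. The dual of this space is
\[
(\omega\cX_{\mu-a})^{{}^t\!N}=\omega(\cX_{\mu-a}^N).
\]
Thus the condition says that $z$ is orthogonal to $\cX_{\mu-a}^N$. Distinct eigenspaces of the diagonal matrices are orthogonal, so $\rho(b,a)$ is the rank of the form on $\cX_b^{\chi^\omega}\times\cX_{\mu-a}^{\chi^\omega}$. The same argument applies to the transposed form, and gives $\rho(b,a)=\rho(\mu-a,\mu-b)$.
\end{proof}

\subsection{Tilting modules}\label{SubsecTilt}

For $0\leq x\leq p-1$, let $W_x$ be the indecomposable tilting module of $\GL_2$ of highest weight $(p-1+x,0)$. From now on in this section, weights are taken for $\SL_2$. We use the following facts; see \cite[\S1]{DH} and \cite[II.E]{Jan}.
\begin{enumerate}
\item[(T1)] We have $W_0=\Sym^{p-1}$. For $x>0$, the character of $W_x$ is $(z^x+z^{-x})$ times that of $W_0$. The module $W_x$ contains the Weyl module of highest weight $p-1+x$ and has socle $\Sym^{p-1-x}\otimes\dt^x$. Over the Frobenius kernel of $\SL_2$, it is the injective hull of this socle.
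\item[(T2)] Tilting modules are stable under tensor products and are determined by their characters. The modules $\Sym^r$ for $r<p$ and $W_y\otimes E^{(1)}$ are tilting. If $0\leq y\leq r-x$ and $y\equiv r-x\bmod 2$, then a twist of $W_y$ is a direct summand of $\Sym^{p-1-x}\otimes\Sym^r$.
\end{enumerate}

Let $v_x^+$ and $v_x^-$ be highest weight vectors of $W_x$ and of its socle. Their weights are $p-1\pm x$, and we take $v_0^+=v_0^-$. Let $\partial$ be the raising operator in the Lie algebra. By (T1), the module $W_x$ is free over $\bF[\partial]/(\partial^p)$, so the kernel of $\partial$ is spanned by the $v_x^\pm$.

For $x\in\{0,\ldots,p-1\}^{\bZ/f\bZ}$ and $d\in\bZ/(q_\wp-1)\bZ$, put
\[
R(x,d)=\dt^d\otimes\bigotimes_{i=0}^{f-1}W_{x_i}^{(i)},\quad
\sigma(x,d)=\dt^d\otimes\bigotimes_{i=0}^{f-1}(\Sym^{p-1-x_i}\otimes\dt^{x_i})^{(i)}.
\]
We also need the following; see \cite[\S4.2]{Pas} and \cite[\S3]{BrP}.
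\begin{enumerate}
\item[(T3)] The $\sigma(x,d)$ are the distinct simple $H$-modules. If $x\neq\xm$, then $R(x,d)$ is the injective hull of $\sigma(x,d)$. The module $R(\xm,d)$ is the direct sum of $R(0,d)$ and the injective hull of $\sigma(\xm,d)=\dt^d$.
\end{enumerate}
Accordingly, we define $[D]$ additively on projective $H$-modules. The injective hull of $\sigma(x,d)$ is sent to the label $(x,0,d)$ if $x\neq\xm$, and to $(\xm,0,d)-(0,0,d)$ if $x=\xm$. Thus $[R(x,d)]=(x,0,d)$ in all cases.

By counting dimensions, the distinct vectors $v^\varepsilon=\bigotimes_i v_{x_i}^{\varepsilon_i}$ with $\varepsilon_i=\pm$ form a basis of $R(x,d)^N$. We call it the \emph{standard basis}, and write $v^+$ and $v^-$ when all signs agree. The matrix $\diag(\alpha,\beta)$ acts on $v^\varepsilon$ by
\begin{equation}\label{EqnChar}
(\alpha\beta)^d\,\alpha^{\sum_{\varepsilon_i=+}x_ip^i}\,\beta^{\sum_{\varepsilon_i=-}x_ip^i}.
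\end{equation}
Let $\chi(x,d)$ be the character of $v^-$. The characters (\ref{EqnChar}) are distinct, except that $v^+$ and $v^-$ have the same character if $x=\xm$. Together with (T3), this gives
\begin{equation}\label{EqnMultOne}
\dim P^\chi\leq 1\quad\text{for every indecomposable projective $P$ and every $\chi$.}
\end{equation}

\begin{lem}\label{LemTheta}
The operator $\theta$ kills the standard basis vectors other than $v^+$. We have $\theta v^+=cv^-+c'v^+$ with $c\neq 0$, where $c'=0$ unless $x=\xm$.
\end{lem}
\begin{proof}
The matrix $\smat{1}{b}{0}{1}$ acts on $W_{x_i}^{(i)}$ by $\sum_{s=0}^{2p-2}b^{sp^i}\partial^{(s)}$, where the $\partial^{(s)}$ are the divided powers. For $0\leq s_i\leq 2p-2$, the sum $\sum_i s_ip^i$ is a positive multiple of $q_\wp-1$ only if all $s_i$ equal $p-1$ or all equal $2p-2$. Hence
\[
\sum_{u\in N}u=-\bigotimes_i\partial^{(p-1)}-\bigotimes_i\partial^{(2p-2)}.
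\]
If $x_i>0$, both divided powers kill the socle of $W_{x_i}$, which contains $\omega v_{x_i}^-$. The vectors $\partial^{(s)}\omega v_{x_i}^+$ with $0\leq s\leq p-1+x_i$ form a basis of the Weyl module, and those with larger $s$ vanish. Since the Weyl module contains the socle, the vector with $s=p-1$ is a non-zero multiple of $v_{x_i}^-$. The lemma follows.
\end{proof}

Let $e_j=X^{r-j}Y^j\in\Sym^r$. The \emph{top term} of a non-zero vector $\sum_j z_j\otimes e_j$ is its non-zero term with the largest $j$. We state top terms up to non-zero scalars.

\begin{lem}\label{LemOneDigit}
Let $0\leq x,r\leq p-1$. Then $W_x\otimes\Sym^r$ is the direct sum of the following modules, where $j$ and $y$ are as in the corresponding case of Definition \ref{DfnPhi} with $x_i=x$.
\begin{enumerate}
\item[(A)] A copy of $W_y\otimes\dt^j$ in which $v_y^+$ and $v_y^-$ have the top terms $v_x^+\otimes e_j$ and $v_x^-\otimes e_{r-j}$.
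\item[(B)] A copy of $W_y\otimes\dt^j$ in which they have the top terms
\begin{equation}\label{EqnTopPlus}
v_x^+\otimes e_j,\quad v_x^+\otimes e_{j+y},
\end{equation}
and, if $x>0$, a second copy in which they have the top terms
\begin{equation}\label{EqnTopMinus}
v_x^-\otimes e_{r-j-y},\quad v_x^-\otimes e_{r-j}.
\end{equation}
\item[(C)] A copy of $W_y\otimes E^{(1)}\otimes\dt^j$ in which the $v_y^\pm\otimes X$ have the top terms $(\ref{EqnTopPlus})$ and the $v_y^\pm\otimes Y$ have the top terms $(\ref{EqnTopMinus})$.
\end{enumerate}
Each $v_x^\pm\otimes e_{j'}$ with $0\leq j'\leq r$ is the top term of exactly one of these vectors.
\end{lem}
\begin{proof}
For $x>0$, the character of $W_x\otimes\Sym^r$ divided by that of $W_0$ is
\[
\sum_{j=0}^r(z^{x+r-2j}+z^{-(x+r-2j)}),
\]
and for $x=0$ it is half of this sum. Pair $j$ with $x+r-j$ in the range $[x,r]$, and with $x+r-p-j$ in the range $[0,x+r-p]$. These two ranges give the characters in (B) and (C), and the remaining $j$ give those in (A). By (T2) there is a decomposition of the asserted type. The same grouping shows that the listed terms run once through the $v_x^\pm\otimes e_{j'}$.

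The listed vectors are weight vectors killed by $\partial$, since $\partial$ kills $E^{(1)}$. The top coefficient of such a vector is also killed by $\partial$. So if its weight is $p-1+x+r-2J$, its top term is
\begin{equation}\label{EqnTwo}
v_x^+\otimes e_J\quad\text{or}\quad v_x^-\otimes e_{J-x}.
\end{equation}
Only the first is possible if $J<x$, and only the second if $J>r$. In case (A) the values of $J$ are $j<x$ and $x+r-j>r$. In case (C) they are $j,j+y<x$ and $j+p,j+y+p>r$. This settles (A) and (C). It also settles (B) for $x=0$, where the two terms in (\ref{EqnTwo}) coincide.

Consider (B) with $x>0$. By (T2), the submodule $\mathrm{soc}(W_x)\otimes\Sym^r$ contains a copy $W'$ of $W_y\otimes\dt^j$. Its top terms must be (\ref{EqnTopMinus}). By (T1) all our summands have simple socles, and only the two copies of $W_y\otimes\dt^j$ have the same socle as $W'$. Hence $W'$ projects isomorphically onto one of these copies, which we replace by $W'$.

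Suppose that $v_y^+$ or $v_y^-$ in the other copy had the same top term as in $W'$. Then a non-zero linear combination of the two vectors would have a top term not allowed by (\ref{EqnTwo}). So the top terms of the other copy are (\ref{EqnTopPlus}).
\end{proof}

\subsection{Computation of the pivots}

A \emph{path} is a sequence of applications of (A), (B) and (C) leading from a label with $w=0$ to one term of its image under $\Phi_m$. A term counted twice gives two paths. Each application is called a \emph{step}, and has parameters $(i,r,h)$ and $j$. A step belongs to the $\nu$-th digit if it comes from $\Phi_{\nu,m_\nu,p^\nu}$, directly or through (C). Put $m_{\leq\nu}=m_0+\cdots+m_\nu p^\nu$.

\begin{lem}\label{LemPath}
Let $(x,w,d)$ be the label just before a step $(i,r,h)$ belonging to the $\nu$-th digit. Then $h\geq p^\nu$, and
\begin{enumerate}
\item $rh+\sum_{i'}|w_{i'}|\leq m_{\leq\nu}$;
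\item for all $i'$ we have $w_{i'}+(p-1-x_{i'})h\geq 0$, and $w_{i'}=0$ if $x_{i'}=0$.
\end{enumerate}
At the end of a path we have $|\Sigma w|\leq m$, and $\Sigma w\geq 0$ if $x=\xm$.
\end{lem}
\begin{proof}
We use induction along the path. In (C), assertion (2) gives $h'\geq h$. Assertion (1) persists, because $|r-2j|\leq r$ in (A), $y\leq r$ in (B), and
\begin{equation}\label{EqnCarry}
yh+h'=w_i+(r-2j)h
\end{equation}
in (C). In particular $h'\leq m_{\leq\nu}<p^{\nu+1}$, so $h$ never decreases along the path.

Rule (A) has $y>0$ and does not change $w_i+(p-1-x_i)h$, while (B) and (C) produce $w_i=yh$. Hence (2) persists. The last assertion follows by appending a zero digit.
\end{proof}

\begin{prop}\label{PropDecomp}
Let $D$ be one of the modules $R(x,d)$. Then $D\otimes L(m)$ has a direct sum decomposition with one summand $R(x,d)$ for each term $(x,w,d)$ of $\Phi_m[D]$, with the following properties. The standard basis vectors of all summands have linearly independent leading terms, and on each summand
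\begin{equation}\label{EqnIndex}
\ind(v^\varepsilon)+\frac12\sum_i\varepsilon_iw_i\quad\text{is independent of $\varepsilon$.}
\end{equation}
\end{prop}
\begin{proof}
The case $m=0$ is trivial. Write $m=m'+rh$ with $h=p^\nu>m'$ and $0<r<p$, and put $i=\nu\bmod f$. By induction, let $R$ be a summand for $m'$, with label $(x,w,d)$. Since $h>m'$, a vector of $R\otimes(\Sym^r)^{(\nu)}$ with top term $v\otimes e_j$ has index $\ind(v)+jh$, and its leading term is that of $v$ tensored with $e_j$.

Apply Lemma \ref{LemOneDigit} to $\Sym^r$ and the $i$-th tensor factor of $R$. Whenever case (C) produces a Frobenius twist of $E$, apply the lemma again to this twist and the next tensor factor; note that $E^{(f)}=E$ as $H$-modules. The resulting summands correspond to the terms of $\Phi_{i,r,h}(x,w,d)$. By taking top terms successively, we attach to each new standard basis vector an \emph{expected} top term $v^\varepsilon\otimes e_j$. Each $v^\varepsilon\otimes e_j$ is obtained once.

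The indices of the expected top terms satisfy (\ref{EqnIndex}). Indeed, replacing $v_y^+$ by $v_y^-$ raises the index by $w_i+(r-2j)h$ in case (A), and by $yh$ in cases (B) and (C). In case (C) we have $r-2j-y=p-x_i$, so replacing $X$ by $Y$ raises it by $h'$. These differences do not depend on the other signs, and $h'$ plays the role of $h$ at the next step.

If the first step is not (C), the expected top terms are the true ones. Suppose that it is (C). It yields $R'\otimes E^{(i+1)}$, where $R'$ is a twist of $R$ with its $i$-th factor replaced by $W_y$. Since $y\leq p-2$, the later steps stop, at the latest, when they return to the $i$-th factor. Each later step of type (C) takes place at a factor $W_{p-1}$, and has
\[
v_0^+\otimes X^{(1)}=v_{p-1}^+\otimes X,\qquad v_0^+\otimes Y^{(1)}\in v_{p-1}^-\otimes Y+W_{p-1}\otimes X
\]
up to scalars. Hence a new standard basis vector, written in $R'\otimes E^{(i+1)}$, is either $v^\varepsilon\otimes X$, for which there is nothing to prove, or
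\[
z=v^\varepsilon\otimes Y+(v_y^{\varepsilon_i}\otimes u')\otimes X+\Bigl(u\otimes\bigotimes_{i'\neq i}v_{x_{i'}}^+\Bigr)\otimes X.
\]
Here $u'$ lies in the product of the factors other than the $i$-th, and $u\in W_y$ has weight two less than $v_y^{\varepsilon_i}$. Moreover $u=0$ unless the steps return to the $i$-th factor, in which case $x_{i'}=p-1$ and $\varepsilon_{i'}=-$ for all $i'\neq i$.

Let $v_{x_i}^+\otimes e_J$ be the top term of $v_y^{\varepsilon_i}\otimes X$ in $W_{x_i}\otimes\Sym^r$. That of $v_y^{\varepsilon_i}\otimes Y$ is $v_{x_i}^-\otimes e_{J+p-x_i}$. By weights,
\[
u\otimes X\in\bF\, v_{x_i}^+\otimes e_{J+1}+\sum_{j'\leq J}W_{x_i}\otimes e_{j'}.
\]
So $z$ has the expected top term, except that for $x=\xm$ an expected term $v^-\otimes e_{J+1}$ may become $(v^-+cv^+)\otimes e_{J+1}$. In that case $\ind(v^-)-\ind(v^+)=\Sigma w\geq 0$ by Lemma \ref{LemPath}. Hence the index is the expected one, and the leading terms change at most by a unitriangular matrix. This completes the induction.
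\end{proof}

\begin{cor}\label{CorPivot}
Let $D$ be any projective $H$-module and $V=L(m)\otimes\dt^l$. The differences $a_s-b_s$ of the $\chi$-pivots of $(D,V)$ are the numbers $\Sigma w$ for the labels $(x,w,d)$ in $\tau^l\Phi_m[D]$ with $\chi(x,d)=\chi$.
\end{cor}
\begin{proof}
By twisting and additivity, we may assume that $l=0$ and that $D$ is one of the $R(x,d)$. The standard bases of Proposition \ref{PropDecomp} give adapted bases of all eigenspaces. By Lemmas \ref{LemTheta} and \ref{LemPath}, they remain adapted, with the same indices, if each $v^-$ is replaced by $\theta v^+$. The two systems of bases satisfy (\ref{EqnBases}). Each summand thus gives one pivot, for the character $\chi(x,d)$, and $\ind(v^-)-\ind(v^+)=\Sigma w$.
\end{proof}

\section{$U_\wp$-operator on representations of $\GL_2(K_\wp)$}\label{SecLocal}

We identify the ring of integers of $K_\wp$ with $\kappa[[\wp]]$. Put $G=\GL_2(K_\wp)$ and $\cK=\GL_2(\kappa[[\wp]])$, and let $\cK_1$ be the kernel of reduction modulo $\wp$. Then $\cK=\cK_1\rtimes H$. We view characters of $B$ as characters of the Iwahori subgroup $I=\cK_1B$. For a representation of $G$, the superscript $\chi$ refers to $I$. Put
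\[
\Pi=\begin{pmatrix}0&1\\ \wp&0\end{pmatrix},\qquad U=\sum_{b\in\kappa}\begin{pmatrix}\wp&b\\0&1\end{pmatrix}=\theta\Pi.
\]
The element $\Pi$ normalizes $I$ and exchanges $\chi$ and $\chi^\omega$.

\subsection{Regular representations}

Let $\pi$ be a smooth representation of $G$ over $\bF$. Its \emph{Serre weights} are its simple $\cK$-submodules, up to isomorphism. We say $\pi$ is \emph{$\cK$-injective} if it is admissible and is injective as a smooth representation of $\cK$. In this case $D=\pi^{\cK_1}$ is a projective $H$-module, and we put $[\pi]=[D]$.

\begin{dfn}
A non-zero vector $v\in\pi^\chi$ is regular if the $H$-modules $\langle Hv\rangle$ and $\langle H\Pi v\rangle$ have a common Jordan--H\"older factor. The representation $\pi$ is regular if all such vectors are, for all $\chi$.
\end{dfn}

\begin{lem}\label{LemReg}
\begin{enumerate}
\item Subrepresentations and extensions of regular representations are regular.
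\item A representation with a single Serre weight is regular.
\item If $\pi$ is $\cK$-injective and $\dim\pi^\chi=1$, then the non-zero vectors of $\pi^\chi$ are regular.
\end{enumerate}
\end{lem}
\begin{proof}
A vector whose image in a quotient is non-zero and regular is itself regular, which gives (1). In (2), both modules contain the Serre weight.

For (3), choose simple submodules $\sigma\subseteq\langle Hv\rangle$ and $\sigma'\subseteq\langle H\Pi v\rangle$. The modules $\Ind_B^H\chi$ and $\Ind_B^H\chi^\omega$ have the same Brauer character, so $\sigma$ and $\sigma'$ both occur in the former. Thus both of their injective hulls contain a $\chi$-eigenvector. If $\sigma\not\simeq\sigma'$, the direct sum of these hulls embeds in $D$, a contradiction.
\end{proof}

\subsection{Slopes and pivots}

In the rest of this section, $\pi$ is $\cK$-injective. Put $\varpi=\wp^{1/2}$, $\cO=\bF[[\varpi]]$ and $F=\bF((\varpi))$, so that $G\subseteq\GL_2(F)$. For an algebraic representation $V$ of $\GL_2$ over $\bF$, we let $G$ act diagonally on
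\[
\cS(V)=\pi((\varpi))\otimes_F(V\otimes_\bF F).
\]

Choose an $H$-equivariant retraction $\mathrm{pr}:\pi\to D$. The map
\[
\pi\to C^\infty(\cK_1,D),\qquad v\mapsto(g\mapsto\mathrm{pr}(gv))
\]
is $\cK_1$-equivariant for right translation, and bijective on $\cK_1$-invariants. Since $\cK_1$ is a pro-$p$ group, it is injective. Its image is a direct summand whose complement has no invariants, so it is bijective.

Under this identification, $\cS(V)^{\cK_1}$ consists of the functions
\[
\tilde z:g\mapsto(1\otimes g^{-1})z,\qquad z\in D\otimes V\otimes F.
\]
The inverse of $z\mapsto\tilde z$ is induced by $\mathrm{pr}$. Hence we have an $H$-equivariant isomorphism
\begin{equation}\label{EqnConst}
D\otimes V\otimes F\simeq\cS(V)^{\cK_1},
\end{equation}
functorial in $V$. As $D$ is projective, $V\mapsto\cS(V)^\chi$ is exact.

\begin{thm}\label{ThmLocal}
Let $V=L(m)\otimes\dt^l$ and $\mu=m+2l$, and let $(b_s,a_s)$ be the $\chi$-pivots of $(D,V)$. The Newton polygon of $\det(1-ZU\mid\cS(V)^\chi)$ lies on or above the polygon with slopes
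\[
\frac{\mu-(a_s-b_s)}{2},\qquad s\leq s_0.
\]
If $\pi$ is regular, the two polygons are equal.
\end{thm}
\begin{proof}
Put $\delta=\diag(1,\varpi)$, which acts on $V_j$ by $\varpi^j$, and
\[
\Lambda=\pi[[\varpi]]\otimes_\cO\delta(V\otimes\cO).
\]
We use $\delta$ to identify $\Lambda/\varpi\Lambda$ with $\pi\otimes V$. We have $\delta^{-1}g\delta\equiv 1\bmod\varpi$ for $g\in\cK_1N$, and $\delta^{-1}\Pi\delta=\varpi\omega$. Therefore $\Lambda^\chi/\varpi\Lambda^\chi$ injects into $\gr^\chi$, and $\varpi^{-\mu}\Pi$ is an automorphism of $\Lambda$ with reduction $\Pi\otimes\omega$.

For $z\in\cX^\chi$ of index $j$, put $\hat z=\varpi^j\tilde z$. The formula for $\tilde z$ shows that $\hat z$ lies in $\Lambda^\chi$ and reduces to the leading term of $z$. Hence the bases (\ref{EqnBases}) give $\cO$-bases $(\hat\xi_s)$ of $\Lambda^{\chi^\omega}$ and $(\hat\eta_s)$ of $\Lambda^\chi$. Write
\[
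\varpi^{-\mu}\Pi\hat\eta_{s'}=\sum_s C_{s,s'}\hat\xi_s,\qquad C_{s,s'}\in\cO.
\]
Since (\ref{EqnConst}) commutes with $\theta$, we obtain
\[
U\hat\eta_{s'}=\sum_{s\leq s_0}\varpi^{\mu-(a_s-b_s)}C_{s,s'}\hat\eta_s.
\]
Expanding $\det(1-ZU)$ in principal minors proves the first assertion. For the second, it is enough to show that for each integer $c$ the principal minor of $C$ on
\[
S=\{s\leq s_0\mid a_s-b_s\geq c\}
\]
is a unit. Indeed, at the corresponding vertex of the polygon, all other principal minors of $U$ of size $\sharp S$ then have strictly larger valuation.

Suppose that this minor is not a unit. The map $\Pi\otimes\omega$ sends $\gr_a^\chi$ to $\gr_{\mu-a}^{\chi^\omega}$. So for some $a$ there is a non-zero $z\in\gr_a^\chi$ with
\[
z\in\cA(D),\qquad(\Pi\otimes\omega)z\in\cB(D).
\]
Here $\cA(D)$ is spanned by the leading terms of the $\eta_s$ of index $a$ with $s\in S$, and $\cB(D)$ by those of the $\xi_s$ of index $\mu-a$ with $s\notin S$. These spaces have descriptions without bases:
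\begin{align*}
\cA(D)&=\text{the image in $\gr_a^\chi$ of }\ \theta(\cX_{a-c}^{\chi^\omega})\cap\cX_a,\\
\cB(D)&=\text{the image in $\gr_{\mu-a}^{\chi^\omega}$ of }\ \{\xi\in\cX_{\mu-a}^{\chi^\omega}\mid\theta\xi\in\cX_{\mu-a+c-1}\}.
\end{align*}
Thus $\cA$ and $\cB$ are functors on projective $H$-modules.

For such a module $P$, the dimension of $\cA(P)$ is the number of its pivots with $a_s=a$ and $a_s-b_s\geq c$. The codimension of $\cB(P)$ is the number of those with $b_s=\mu-a$ and $a_s-b_s\geq c$. By Lemma \ref{LemSym} these numbers agree. Hence (\ref{EqnMultOne}) gives
\begin{equation}\label{EqnAB}
\dim\cA(P)+\dim\cB(P)\leq 1\quad\text{if $P$ is indecomposable.}
\end{equation}

Write $z=v\otimes v'$ with $v'\in V_a$. Then $v\in D^N$ is an eigenvector of $I$. By regularity, $\langle Hv\rangle$ and $\langle H\Pi v\rangle$ have a common factor; let $P$ be its injective hull. There is a homomorphism $D\to P$ which does not kill $v$, and one which does not kill $\Pi v$. By functoriality $\cA(P)\neq 0$ and $\cB(P)\neq 0$, contrary to (\ref{EqnAB}).
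\end{proof}

\subsection{Other levels}

For $n\geq 1$, let $\cK(n)\subseteq\cK$ consist of the matrices congruent to $\smat{*}{*}{0}{1}$ modulo $\wp^n$. On $\cK(n)$-invariants, $U$ is the double coset operator of $\diag(\wp,1)$. On $\cK$-invariants, that operator is $T=(1+\theta)\Pi$.

\begin{prop}\label{PropLevels}
Let $V=\Sym^\mu$, and assign to a label the number $(\mu-\Sigma w)/2$.
\begin{enumerate}
\item The Newton polygon of $U$ on $\cS(V)^{\cK(n)}$ lies on or above the polygon given by the labels with $d=0$ in $q_\wp^{n-1}\Psi_\mu[\pi]$. They are equal if $\pi$ is regular.
\item If $\pi$ is regular, the slopes of $T$ on $\cS(V)^\cK$ are given by the labels with $d=0$ and $x=\xm$ in $\Psi_\mu[\pi]$.
\end{enumerate}
\end{prop}
\begin{proof}
By exactness and (\ref{EqnJH}), Theorem \ref{ThmLocal} and Corollary \ref{CorPivot} describe $U$ on $\cS(V)^\chi$ by the labels of $\Psi_\mu[\pi]$ with $\chi(x,d)=\chi$. The space $\cS(V)^{\cK(1)}$ is the sum of the $\cS(V)^\chi$ with $\chi$ trivial on all $\diag(\alpha,1)$. By (\ref{EqnChar}) this means $d=0$, which proves (1) for $n=1$.

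For general $n$, let $\cK'(n)\subseteq\cK(1)$ consist of the matrices which are upper triangular modulo $\wp^n$. Then $\Theta=\cK'(n)/\cK(n)$ is an abelian $p$-group of order $q_\wp^{n-1}$. As a representation of $\cK'(n)$, $\pi$ is a direct summand of finitely many copies of $C^\infty(\cK'(n),\bF)$. Hence $\cS(V)$ is a direct summand of finitely many copies of the space of continuous functions $\cK'(n)\to F$, and $\cS(V)^{\cK(n)}$ is free over $F[\Theta]$. Since $U$ commutes with $\Theta$, its characteristic polynomial is the $q_\wp^{n-1}$-th power of that on $\cS(V)^{\cK'(n)}$. For $n\geq 2$, the operator $U$ maps the latter space into $\cS(V)^{\cK'(n-1)}$. This reduces (1) to $n=1$. (For Drinfeld cuspforms, such a reduction is due to Hattori \cite{Ha_Const}.)

For (2), put $M=\cS(V)^I$ and $M_0=\cS(V)^\cK$. The trace $1+\theta$ is a projector of $M$ onto $M_0$, because $[\cK:I]=1$ in $F$. The element $\Pi^2$ is central, and $U=(1+\theta)\Pi-\Pi$. Using $(1+Z\Pi)^{-1}=(1-Z\Pi)(1-Z^2\Pi^2)^{-1}$, we get
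\[
\det(1-ZU\mid M)=\frac{\det(1+Z\Pi\mid M)\,\det(1-ZT\mid M_0)}{\det(1-Z^2\Pi^2\mid M_0)}.
\]
All eigenvalues of $\Pi$ have valuation $\mu/2$.

Let $n_0$ and $n_1$ be the sums of the coefficients in $\Psi_\mu[\pi]$ of the labels with $(x,d)=(0,0)$ and $(x,d)=(\xm,0)$, respectively. By (\ref{EqnChar}), these are the only labels for which the trivial character occurs in $R(x,d)^N$. Thus (\ref{EqnConst}), Proposition \ref{PropDecomp} and (T3) give $\dim M=n_0+2n_1$ and $\dim M_0=n_1$. The finite slopes of $T$ are therefore those of $U$ on $M$ with $n_0$ copies of $\mu/2$ removed. As $x=0$ implies $w=0$, what remains is the contribution of the labels with $x=\xm$. It consists of $\dim M_0$ slopes, which proves (2).
\end{proof}

\section{Slopes of Drinfeld cuspforms}\label{SecGlobal}

\subsection{Harmonic cocycles and the Steinberg module}\label{SubsecPi}

Let $\St$ and $\St_q$ be the modules of divisors of degree zero, with coefficients in $\bF_p$, on $\bP^1(K)$ and on $\bP^1(\bF_q)$. The module $\St_q$ is projective over $\GL_2(\bF_q)$. By Nagao's theorem \cite[II.1.6]{Se}, the group $\GL_2(A)$ is the amalgam of $\GL_2(\bF_q)$ and its own upper triangular subgroup. The chain complex of the tree of this amalgam gives
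\begin{equation}\label{EqnSt}
\St\simeq\bF_p[\GL_2(A)]\otimes_{\bF_p[\GL_2(\bF_q)]}\St_q.
\end{equation}
So $\St$ is finitely generated and projective over every subgroup $\Gamma$ of finite index in $\GL_2(A)$.

For an $\bF_p[\Gamma]$-module $W$, let $C^\har(\Gamma,W)$ be the space of $\Gamma$-equivariant harmonic cocycles with values in $W$ on the Bruhat--Tits tree at $\infty$. The oriented geodesic between two points of $\bP^1(K)$ is a harmonic cocycle. By linearity we attach a cocycle $\iota(s)$ to each $s\in\St$. We need the following explicit form of an isomorphism of Teitelbaum \cite{Tei}.

\begin{lem}\label{LemPoincare}
The map
\[
\St\otimes_\Gamma W\to C^\har(\Gamma,W),\qquad s\otimes v\mapsto\sum_{\gamma\in\Gamma}\iota(\gamma s)\,\gamma v
\]
is an isomorphism.
\end{lem}
\begin{proof}
The sum is finite on each edge, since stabilizers are finite and a geodesic with rational ends meets each orbit of edges in a finite set. By inducing $W$, we may assume $\Gamma=\GL_2(A)$.

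The quotient of the tree is then a half line starting at the vertex $v_0$ with stabilizer $\GL_2(\bF_q)$. At each later vertex, the stabilizer fixes the outgoing edge and permutes the other $q$ edges transitively. Hence restriction to the edges at $v_0$ identifies $C^\har(\Gamma,W)$ with $(\St_q\otimes W)^{\GL_2(\bF_q)}$. A geodesic with ends in $\bP^1(\bF_q)$ meets $\Gamma v_0$ only in $v_0$. By (\ref{EqnSt}), our map thus becomes the norm from the coinvariants to the invariants of $\St_q\otimes W$. It is bijective because this module is projective.
\end{proof}

Let $\Gamma=\Gamma_1(\frn\wp^n)$, and let $\bC_\infty$ be the completed algebraic closure of $\bF_q((1/t))$. The residue map identifies $S_k(\Gamma)$ with $C^\har(\Gamma,W)$, where $W$ is the dual of $\Sym^{k-2}\otimes\bC_\infty$ \cite[Theorem 16]{Tei}. It carries the slash operator by $\gamma$ to the action of $\gamma^{-1}$; see \cite[\S4.2]{Ha_Triv}. By Lemma \ref{LemPoincare}, the dual of $S_k(\Gamma)$ is
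\begin{equation}\label{EqnDual}
\Hom_\Gamma(\St,\Sym^{k-2}\otimes\bC_\infty).
\end{equation}
The formula of that lemma shows that the transpose of $T_Q$ is $\phi\mapsto\sum_\gamma\gamma\phi$, where $\gamma$ runs over $\Gamma\diag(1,Q)\Gamma/\Gamma$. The space (\ref{EqnDual}) and these operators are defined over $K$. To compute slopes we may therefore replace $\bC_\infty$ by $F$.

Put
\[
\Delta=\left\{\gamma\in\GL_2(A[1/\wp])\ \middle|\ \det(\gamma)\in\wp^\bZ,\ \gamma\equiv\smat{1}{*}{0}{*}\bmod\frn\right\}.
\]
Let $\pi$ be the space of functions $\phi:G\to\Hom(\St,\bF)$ which are right invariant under some open subgroup and satisfy $\phi(\gamma g)=\gamma\phi(g)$ for $\gamma\in\Delta$. The group $G$ acts by right translation. By strong approximation, $G=\Delta\cK'$ for every open subgroup $\cK'\subseteq\cK$ with $\det(\cK')=\det(\cK)$. In particular
\begin{equation}\label{EqnRestr}
\pi|_\cK=\Hom_{\Gamma_1(\frn)}(\St,C^\infty(\cK,\bF)),
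\end{equation}
and $\pi$ is $\cK$-injective by (\ref{EqnSt}).

For $Q\nmid\frn\wp$, put $(T_Q\phi)(g)=\sum_\gamma\gamma\phi(\gamma^{-1}g)$, where $\gamma$ runs over $\Delta\diag(1,Q)\Delta/\Delta$. These operators commute with each other and with $G$. We take $\bF$ large enough to contain their eigenvalues on $\pi^{\cK_1}$. Then $\pi$ is a finite direct sum of generalized eigenspaces $\pi_\lambda$, each of which is $\cK$-injective. These are the representations of the introduction.

\subsection{Proof of the main theorem}\label{SubsecMain}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Put $V=\Sym^{k-2}$ and $\Gamma=\Gamma_1(\frn\wp^n)$ with $n\geq 0$. Let $\cK'\subseteq\cK$ consist of the matrices congruent to $\smat{1}{*}{0}{*}$ modulo $\wp^n$. Then $G=\Delta\cK'$ and $\Delta\cap\cK'=\Gamma$. Hence evaluation at $1\in G$ gives an isomorphism
\[
\cS(V)^{\cK'}\simeq\Hom_\Gamma(\St,V\otimes\cO)[1/\varpi]=\Hom_\Gamma(\St,V\otimes F),
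\]
where the equality holds because $\St$ is finitely generated.

For $Q\nmid\frn\wp$, representatives of $\Gamma\diag(1,Q)\Gamma/\Gamma$ lie in $\cK'$ and also represent $\Delta\diag(1,Q)\Delta/\Delta$. So the isomorphism respects $T_Q$. On the summand coming from $\pi_\lambda$, the operator $T_Q-\lambda_Q$ preserves the integral lattice and is nilpotent on its reduction. This summand therefore corresponds to $S_k(\Gamma)_\lambda$.

Likewise, representatives of $\Gamma\diag(1,\wp)\Gamma/\Gamma$ lie in $\Delta$ and also represent $\cK'\diag(1,\wp)\cK'/\cK'$. So the Hecke operator at $\wp$ corresponds to this local double coset. For $n=0$ it is $T$. For $n\geq 1$, conjugation by $\smat{0}{1}{\wp^n}{0}$ carries $\cK'$ to $\cK(n)$ and the operator to $U$. The theorem now follows from Proposition \ref{PropLevels} for $\pi_\lambda$.
\end{proof}

\subsection{Regular levels}\label{SubsecRegLevel}

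\begin{proof}[Proof of Theorem \ref{ThmReg}]
Assertion (1) is Lemma \ref{LemReg} (2). For the others, note that all $\pi_\lambda$ are regular if and only if $\pi$ is.

(2) If $\deg(\frn\wp)=1$, then (\ref{EqnSt}) and (\ref{EqnRestr}) give $\pi^{\cK_1}=\bigoplus_d R(0,d)$. Thus $[\pi]=\sum_d(0,0,d)$, and Lemma \ref{LemReg} (3) applies to every non-zero eigenspace.

Suppose $\deg(\frn\wp)=2$. Let $\Delta_0\subseteq\GL_2(A[1/\wp])$ consist of the matrices which are upper triangular modulo $\frn$. The exponent of $\Delta_0/\Delta\simeq\bF_q^\times\times(A/\frn)^\times$ divides $q-1$. Hence $\pi=\bigoplus_\psi\pi_\psi$, where $\psi$ runs over the characters of this group and $\pi_\psi$ is defined by $\phi(\gamma g)=\psi(\gamma)\gamma\phi(g)$ for $\gamma\in\Delta_0$. We show that each $\pi_\psi$ is regular. Write $\psi\sim\chi$ if the two characters agree on the diagonal matrices of $\GL_2(\bF_q)$.

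By (\ref{EqnSt}) and Frobenius reciprocity, $\pi_\psi^\chi=\Hom_{\GL_2(\bF_q)}(\St_q,W)$, where $W$ is the space of sections of an equivariant line bundle on the finite set $\bP^1(A/\frn\wp)$. This set has two orbits under $\GL_2(\bF_q)$, which contribute to $\dim\pi_\psi^\chi$ as follows.
\begin{itemize}
\item The orbit $\bP^1(\bF_q)$ has fibre character $\psi\chi^{-1}$. It contributes $1$ if $\psi\sim\chi$, and $0$ otherwise.
\item If $\deg(\frn)=1$, the other orbit has the split torus as stabilizer and fibre character $\psi(\chi^\omega)^{-1}$. It contributes $2$ if $\psi\sim\chi^\omega$, and at most $1$ otherwise.
\item If $\frn=1$, the other orbit has a non-split torus as stabilizer. It contributes at most $1$. If $\psi\sim\chi=\chi^\omega$, its fibre character is trivial and it contributes $0$.
\end{itemize}
By Lemma \ref{LemReg} (3) we may assume $\dim\pi_\psi^\chi\geq 2$. Then $\psi\sim\chi$ or $\psi\sim\chi^\omega$, and we are in one of two cases:
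\begin{enumerate}
\item[(i)] $\chi\neq\chi^\omega$ and $\dim\pi_\psi^\chi=2$;
\item[(ii)] $\chi=\chi^\omega$, $\deg(\frn)=1$ and $\dim\pi_\psi^\chi=3$.
\end{enumerate}

We account for these spaces by principal series. A character $\chi'$ with $\psi\sim\chi'$ extends uniquely to a tame character of the diagonal torus of $G$ which agrees with $\psi$ on the diagonal matrices of $\Delta_0$. Let $c\in\{\infty,0\}$, and let $\phi_0$ belong to the induction of this character from the Borel subgroup fixing $c$. Put $\phi(g)(\gamma c)=\psi(\gamma)\phi_0(\gamma^{-1}g)$ for $\gamma\in\Delta_0$, and let $\phi(g)$ vanish on the rest of $\bP^1(K)$. Restriction to $\St$ gives an element of $\pi_\psi$.

If $\frn=1$, we use $\chi$ and $\chi^\omega$ at $\infty$. If $\deg(\frn)=1$, we use $\psi$ at the inequivalent cusps $\infty$ and $0$. In either case we obtain a map from a sum of two principal series to $\pi_\psi$. For an element of its kernel, each $\phi(g)$ is constant on $\bP^1(K)$. By strong approximation such an element is fixed by $\SL_2(K_\wp)$.

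We now use the structure of principal series \cite{BL}. In case (i) both are irreducible, with one Serre weight and a one-dimensional $\chi$-eigenspace, so the kernel is zero. In case (ii) each is an extension of a twist of the Steinberg representation by a character, and both factors have one Serre weight. Each $\chi$-eigenspace then has dimension two. The kernel has dimension at most one, since it meets each summand trivially. In both cases the image contains $\pi_\psi^\chi$, and it is regular by Lemma \ref{LemReg}. This proves (2).

(3) Let $f=1$. For $\mu\leq p-1$ we have $\Psi_\mu=\Phi_{0,\mu,1}$. We have $y\leq p-1-j$ in (A) and (B), and $y\leq p-2-2j$ in (C). So a path ending with $x=p-1$ has $j=0$ at each step, and then $w=\mu$. If $\pi$ is regular, Theorem \ref{ThmMain} (2) thus gives only the slope zero for $k\leq p+1$.

Conversely, let $v\in\pi^\chi$ be non-zero and not regular. Since $\Ind_B^H\chi$ has length two, $\langle Hv\rangle$ and $\langle H\Pi v\rangle$ are its two simple factors. Their dimensions add up to $p+1$. Replacing $v$ by $\Pi v$ if necessary, we may assume that the second has dimension less than $p$. Then $\theta\Pi v=0$.

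The representation $\pi$ is isomorphic to its twist by any character $K_\wp^\times\to\bF^\times$ trivial on $\wp$. So we may also assume that $\langle Hv\rangle$ is dual to $\Sym^\mu$, with $1\leq\mu\leq p-1$. Let $z$ be the $H$-invariant vector of $\langle Hv\rangle\otimes\Sym^\mu$ with top term $v\otimes e_\mu$. Its lift $\tilde z$ lies in $(\pi[[\varpi]]\otimes\Sym^\mu)^\cK$ and reduces to $z$. Modulo $\varpi$, we have
\[
T\tilde z\equiv(1+\theta)(\Pi v\otimes e_0).
\]
The right-hand side is $H$-invariant, and its coefficient of $e_\mu$ is $\theta\Pi v=0$. As $\Sym^\mu$ is simple, it vanishes. Hence $T_\wp$ has a non-unit eigenvalue in weight $\mu+2$.
\end{proof}

\subsection{Variation and concentration of slopes}\label{SubsecCor}

\begin{proof}[Proof of Corollary \ref{CorMain}]
Put $\mu=k-2$. Assertion (1) follows from Lemma \ref{LemPath}. For the others, it is enough to consider $\Psi_\mu$ applied to one label with $w=0$.

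(2) Consider a path for $\Phi_m$, where $m=\mu-2l$. Just before a step $(i,r,h)$ belonging to the $\nu$-th digit, define its defect to be $m_{\leq\nu}-rh-\Sigma w$. The final defect is $m-\Sigma w\geq 0$, and the slope is $l$ plus half of it.

At each step there is exactly one choice with $j=0$. By (\ref{EqnCarry}), it changes neither the defect nor $d$. After a step with $j>0$, Lemma \ref{LemPath} (1) shows that the defect is at least $2jh$ in cases (A) and (C), and at least $(2j-x_i)h\geq h$ in case (B). Looking at the last such step, we see that a path of slope less than $p^e/2$ has $j=0$ at all digits $\nu\geq e$. Hence the number of these paths with given slope and given $d$ depends only on $l$ and on $m$ modulo $p^e$.

Only $l\leq\alpha$ contribute to the slope $\alpha$. Induction on $e$ in (\ref{EqnE}) shows that, for $l<p^e$ and $l\leq\mu$, the condition $l\in\cE(\mu)$ depends only on $\mu$ modulo $p^e$. This proves (2).

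(3) Let $s$ be a large integer. By (1) we may assume $\mu\geq p^s$. Choose $e$ such that $M=\lfloor\mu/p^e\rfloor$ lies in $[p^s,p^{s+1})$. Call $i\in\bZ/f\bZ$ \emph{clean} if $p^e\mid w_i$. Labels for which every $i$ is clean give at most $2p^{s+1}$ distinct slopes. It suffices to show that the number of the other paths, divided by $\mu$, tends to zero uniformly as $s\to\infty$.

Give a path for $\Phi_m$ a probability proportional to the dimension of its summand in Proposition \ref{PropDecomp}. These dimensions lie in $[q_\wp,2^fq_\wp]$. So there are at most $2^f\dim L(m)$ paths, and each way of passing through a digit has conditional probability at least $1/(2^fp)$.

Consider the digits $\nu\geq e$. Once every $i$ is clean, this remains so. We claim that, from any label, some path reaches this state within a number of non-zero digits bounded in terms of $q_\wp$. Choose a class $i$ containing at least $1/f$ of the positions of the digits in question. Suppose that $i,\ldots,i+c-1$ are clean, where $0\leq c<f$. At these classes we choose $j=0$. At any other class $i'$ we choose $j=\min\{r,x_{i'}\}$, which either uses (B), or uses (A) and lowers $x_{i'}$.

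Then (C) occurs only at clean classes, so every $h$ is divisible by $p^e$ and clean classes stay clean. On $x$, the steps with $j=0$ are addition with carry in base $p$. Hence at least one step takes place at the class $i+c$ during any $p^c$ non-zero digits of class $i$. Within $p$ such steps (B) is used, and $i+c$ becomes clean. This proves the claim.

It follows that if $m$ has at least $s'$ non-zero digits in positions $\nu\geq e$, the probability of not ending with every $i$ clean decays exponentially in $s'$. It remains to discard the other $m$. Iterating the identity preceding (\ref{EqnJH}), we can write
\[
\Sym^\mu=W\otimes(\Sym^M)^{(e)}+W'\otimes(\Sym^{M-1})^{(e)},
\]
where $W$ and $W'$ are sums of twists of $L(m')$ with $m'<p^e$. The factors of $\Sym^M$ have distinct highest weights less than $p^{s+1}$, and so do those of $\Sym^{M-1}$. In each, the factors with fewer than $s'$ non-zero digits have total dimension at most $(p^2(s+1))^{s'}$. For fixed $s'$ this is negligible against $M\geq p^s$. Taking first $s'$ and then $s$ large proves (3).
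\end{proof}

\begin{rmk}
For irregular $\lambda$ we obtain only the lower bound of Theorem \ref{ThmMain}. When $q_\wp=p$, the proof of Theorem \ref{ThmReg} (3) shows that the presence of an irregular eigensystem makes the formula fail in some weight at most $p+1$. We do not know whether the formula still gives all but $o(k)$ of the slopes in that case.
\end{rmk}

\end{document}
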